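# Two supermartingales for unitary Brownian motion: a short proof of the local law and of edge and cusp rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adhikari and Landon proved an optimal local law for Brownian motion on $\mathbb U(N)$, and optimal bounds on its extreme eigenvalues up to the time when the spectral gap closes in a cusp. We give a short proof of all three of their theorems, with logarithms in place of $N^\varepsilon$. The local law follows from Itô's formula for a weighted $L^p$ norm and an integration by parts. The edge and cusp theorems then follow together from Itô's formula for an exponential sum.

## 1. Introduction

### 1.1 Setting

Let $W_t$ be an $N\times N$ Hermitian Brownian motion with $dW_{ab}\,dW_{cd}=N^{-1}\delta_{ad}\delta_{bc}\,dt$. Unitary Brownian motion is the solution of
$$dU_t=iU_t\,dW_t-\tfrac12U_t\,dt,\qquad U_0=I .$$
Write its eigenvalues as $e^{i\theta_j(t)}$ with $\theta_j(t)\in(-\pi,\pi]$, and let $\mu_t=\frac1N\sum_j\delta_{\theta_j(t)}$. Biane [4] showed that $\mu_t$ converges to a deterministic symmetric probability measure $\nu_t$. For $z=E+i\eta$ with $\eta>0$, put
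$$m_t(z)=\int\tfrac12\cot\tfrac{\theta-z}{2}\,d\mu_t(\theta),\qquad \tilde m_t(z)=\int\tfrac12\cot\tfrac{\theta-z}{2}\,d\nu_t(\theta).$$

Apart from textbook analysis and stochastic calculus, we use only Biane's description of the limit [4, 5]:
$$\partial_t\tilde m_t=\tilde m_t\tilde m_t',\qquad \tilde m_0(z)=m_0(z)=-\tfrac12\cot\tfrac z2, \tag{1}$$
$$\tilde m_t(z)=m_0\big(z+t\,\tilde m_t(z)\big). \tag{2}$$
These equations are usually written for $\tilde f(\zeta,t)=\int\frac{e^{i\theta}+\zeta}{e^{i\theta}-\zeta}\,d\nu_t(\theta)$. Since $\tilde m_t(z)=\frac i2\tilde f(e^{iz},t)$, they read $\partial_t\tilde f=-\frac12\zeta\tilde f\,\partial_\zeta\tilde f$ and $\frac{\tilde f-1}{\tilde f+1}e^{t\tilde f/2}=\zeta$. We write $f$ for the same transform of $\mu_t$.

For $t\le4$, the support of $\nu_t$ is $[-\Theta_t,\Theta_t]$, where
$$\Theta_t=\tfrac12\sqrt{t(4-t)}+2\arcsin\tfrac{\sqrt t}2,\qquad \dot\Theta_t=\sqrt{\tfrac1t-\tfrac14}.$$
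The function $\Theta$ is increasing and concave. Since $\Theta_4=\pi$ and $\dot\Theta_t\ge\frac14\sqrt{4-t}$, the gap satisfies
$$\Delta_t:=2(\pi-\Theta_t)\ge\tfrac13(4-t)^{3/2}. \tag{3}$$

### 1.2 Known results

Collins, Dahlqvist and Kemp [6] proved convergence of the spectral edge. The best previous estimates are due to Adhikari and Landon [2]. Fix $T,\mathfrak c>0$ and small $\varepsilon,\delta>0$. They proved that, for every $D$ and all large $N$, the following hold with probability at least $1-N^{-D}$.

**(A) Local law** [2, Theorem 1.2]. For all $0<t<T$ and all $\zeta$ with $5>\log|\zeta|>\max\{N^{\delta-1}/|\operatorname{Re}\tilde f(\zeta,t)|,\ N^{-\mathfrak c}\}$,
$$|f(\zeta,t)-\tilde f(\zeta,t)|\le \frac{N^{\varepsilon}}{N\log|\zeta|}.$$

**(B) Edge** [2, Theorem 1.4]. The quantity $\max_j|\theta_j(t)|-\Theta_t$ is at most $N^{-2/3+\varepsilon}$ for all $\delta<t<4-\delta$, and at most $N^{-\varepsilon/6}$ for all $0\le t\le\delta$.

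**(C) Cusp** [2, Theorem 1.6]. The same quantity is at most $\Delta_t^{1/9}N^{-2/3+\varepsilon}$ for all $2<t<4-N^{-1/2+\delta}$.

Their proof builds on [1, 11]. It follows the error along characteristics of (1), using a bootstrap, martingale bounds on dyadic scales, a sharp Gronwall estimate and a net. This scheme is run three times. Parts (B) and (C) also require improved local laws outside the spectrum, and the shape of the density near the edge and the cusp.

I know of no other proof of (A)–(C), but there are later arguments for related models. Henheik and Knowles [10, Appendix C] give a short dynamical proof of the bulk local law for GOE and GUE. For Siegel Brownian motion, Yu [13] avoids the bootstrap by following the random characteristics of the average of the empirical and limiting transforms. That proof inverts the random flow, bounds its derivative and takes a union bound over a net. In [3, 8, 12, 13], outliers are excluded by proving a sharper local law outside the support.

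### 1.3 Results

Write $\hat\eta=\min(\eta,1)$.

**Theorem 1 (local law).** *Let $N\ge1$, $T>0$, and let $p\ge2$ be an even integer. With probability at least $1-e^{-p}$, for all $t\in[0,T]$ and all $z=E+i\eta$ with $\eta>0$,*
$$|m_t(z)-\tilde m_t(z)|\le\frac{17p}{N\hat\eta}\Big(\frac{8T}{\hat\eta^3}\Big)^{1/p}. \tag{4}$$

In particular, let $A\ge1$ and $N\ge2$, and let $p$ be the least even integer $\ge A\log N$. With probability at least $1-N^{-A}$,
$$|m_t(z)-\tilde m_t(z)|\le \frac{C_A\log N}{N\hat\eta}\qquad\text{for all } t\le N^A,\ \eta\ge N^{-A}. \tag{5}$$

**Theorem 2 (edge and cusp).** *Let $N$ exceed an absolute constant, and let $L$ be an even integer with $3\log N\le L\le N^{1/4}$. With probability at least $1-11N^3e^{-L}$,*
$$\max_j|\theta_j(t)|<\Theta_t+2L^2N^{-2/3}(4-t)^{1/6}\qquad\text{for all }0\le t\le 4-L^2N^{-1/2}.$$

**These theorems contain (A)–(C).** For $|\zeta|>1$, write $1/\bar\zeta=e^{iz}$, so that $\eta=\log|\zeta|$. Both $f$ and $\tilde f$ satisfy $f(\zeta)=-\overline{f(1/\bar\zeta)}$. Hence $|f-\tilde f|(\zeta,t)=2|m_t-\tilde m_t|(z)$. Since $\hat\eta\ge\eta/5$ for $\eta<5$, the bound (5) gives (A), even without the condition involving $\operatorname{Re}\tilde f$.

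For (B) and (C), let $L$ be the least even integer $\ge\log^2N$, and note that $(4-t)^{1/6}\le(3\Delta_t)^{1/9}$ by (3). This also improves the short-time bound in (B) to $O(N^{-2/3}\log^4N)$.

Section 5 derives the counting estimate [2, Corollary 1.3]. The corollaries of [2] on individual eigenvalues are deduced there from these results, and we do not repeat that step.

### 1.4 What is new

The main contribution is the proof, which rests on two observations.

1. A weighted $L^p$ norm of $m_t-\tilde m_t$ over the whole upper half-cylinder is dissipated at the same local rate at which the noise feeds it. This controls all scales and all times at once.
2. The ordinary local law already shows that an outlier would drift back towards the edge. No improved local law is needed, and short times, regular edges and the cusp form a single case.

We never follow the random process along a characteristic. There is no Gronwall inequality, dyadic decomposition or net, and no expansion of the density.

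Several ingredients are borrowed. The averaged velocity $\frac12(m+\tilde m)$ is taken from Yu [13]. The integration by parts in Section 3 is the classical $L^p$ estimate for a continuity equation. Bounding the top eigenvalue by an exponential trace is classical for the GUE [9].

## 2. Two standard computations

### The kernel

Let $R(x,y)=4\sin^2\frac x2+4\sinh^2\frac y2=|2\sin\frac{x+iy}2|^2$. Then
$$\tfrac12\cot\tfrac{\theta-z}2=\frac{\sin(\theta-E)+i\sinh\eta}{R(\theta-E,\eta)}=\frac i2+i\sum_{n\ge1}e^{in(z-\theta)} . \tag{6}$$
The derivative of this kernel in $z$ or in $\theta$ has modulus $1/R(\theta-E,\eta)$. So the transform $m$ of any probability measure has $\operatorname{Im}m>0$ and satisfies
$$|m'|\le\frac{\operatorname{Im}m}{\sinh\eta},\qquad \int_{-\pi}^{\pi}\operatorname{Im}m(E+i\eta)\,dE=\pi,\qquad \Big|m-\frac i2\Big|\le\frac1{e^\eta-1}. \tag{7}$$

### Itô's formula

For smooth $2\pi$-periodic $g$, Dyson's equation [7] takes the form
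$$d\sum_jg(\theta_j)=\frac1{4N}\sum_{j,k}\big(g'(\theta_j)-g'(\theta_k)\big)\cot\frac{\theta_j-\theta_k}2\,dt+dM^g. \tag{8}$$
The summand is read as $2g''(\theta_j)$ when $\theta_j=\theta_k$. The martingale $M^g$ satisfies $d\langle M^g,\overline{M^g}\rangle=\frac1N\sum_j|g'(\theta_j)|^2\,dt$.

To verify this, note that the equation for $U$ gives, for $n\ge1$,
$$d\operatorname{Tr}U^n=in\operatorname{Tr}(U^ndW)-\frac n2\Big(\operatorname{Tr}U^n+\frac1N\sum_{l=1}^{n-1}\operatorname{Tr}U^l\operatorname{Tr}U^{n-l}\Big)dt. \tag{9}$$
This is (8) for $g=e^{in\theta}$, because $(\alpha^n-\beta^n)\frac{\alpha+\beta}{\alpha-\beta}=\alpha^n+\beta^n+2\sum_{l=1}^{n-1}\alpha^l\beta^{n-l}$. Conjugation and Fourier series give the general case, with $dM^g=\operatorname{Tr}(g'(\arg U)\,dW)$. If $g$ also depends smoothly on $t$, one adds $\sum_j\partial_tg(\theta_j)\,dt$.

Inserting the conjugate of (9) into the series in (6) gives
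$$dm_t=m_tm_t'\,dt+\frac1N\,dM_t,\qquad d\langle M,\bar M\rangle_t=\frac1N\sum_j\frac{dt}{R(\theta_j-E,\eta)^2}. \tag{10}$$

## 3. Proof of Theorem 1

In this section, $\iint$ denotes the integral with respect to $dE\,d\eta$ over the half-cylinder $(\mathbb R/2\pi\mathbb Z)\times(0,\infty)$. Put
$$X=N(m_t-\tilde m_t),\qquad V=\tfrac12(m_t+\tilde m_t),\qquad \omega=\tanh\tfrac\eta2,\qquad \mathcal E_t=\iint\omega^{p+1}|X|^p .$$

**Lemma 3.** *The process $\mathcal E_t-p^pt$ is a continuous supermartingale, and $\mathcal E_0=0$.*

*Proof.* By (1) and (10), $X$ vanishes at time $0$ and
$$dX=(VX)'\,dt+dM .$$
Let $a=\operatorname{Im}V/\sinh\eta$, and regard $V$ as the planar vector field $(\operatorname{Re}V,\operatorname{Im}V)$. Then
$$|V'|\le a,\qquad V\cdot\nabla\omega=a\omega,\qquad \frac{d\langle M,\bar M\rangle}{dt}\le\frac a{2\omega^2},\qquad \iint a\omega=\pi . \tag{11}$$
The first relation is (7). The second holds because $\partial_\eta\omega=\omega/\sinh\eta$. The third follows from (10), since $R\ge4\omega^2$ and $\frac1N\sum_jR(\theta_j-E,\eta)^{-1}=\operatorname{Im}m_t/\sinh\eta\le2a$. The fourth follows from (7) and $\int_0^\infty\partial_\eta\omega\,d\eta=1$.

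Fix $z$ and apply Itô's formula to $|X|^p$. Since $X$ and $V$ are holomorphic, $V\cdot\nabla X=VX'$ and $\operatorname{div}V=2\operatorname{Re}V'$. The first-order term is therefore
$$p|X|^{p-2}\operatorname{Re}\big(\bar X\,(VX)'\big)=\operatorname{div}\big(|X|^pV\big)+(p-2)|X|^p\operatorname{Re}V' .$$
The Hessian of $x\mapsto|x|^p$ on $\mathbb R^2$ has norm $p(p-1)|x|^{p-2}$. By (11), the drift $D$ of $|X|^p$ satisfies
$$D\le\operatorname{div}\big(|X|^pV\big)+(p-2)\,a|X|^p+\frac{p^2a}{4\omega^2}|X|^{p-2}.$$

Multiply by $\omega^{p+1}$ and integrate by parts. By (11), the divergence term contributes $-(p+1)\iint a\,\omega^{p+1}|X|^p$. With $Y=\omega|X|$ we obtain
$$\iint\omega^{p+1}D\ \le\ \iint a\omega\,\Big(\frac{p^2}4Y^{p-2}-3Y^p\Big)\ \le\ \frac\pi4\,p^p\ \le\ p^p . \tag{12}$$
Here we used that the bracket is negative when $Y\ge p$, and at most $p^p/4$ otherwise.

It remains to justify the integrations. By (7), $Y\le2N/(e^\eta+1)$. So $\mathcal E_t$ is bounded, and it is continuous by dominated convergence. The boundary term $\omega\int Y^p\operatorname{Im}V\,dE$ is at most $\pi\omega\sup_EY^p$, which tends to $0$ both as $\eta\to0$ and as $\eta\to\infty$.

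Finally, (7) gives $|m_t|,|\tilde m_t|\le1/(2\omega)$, so $|(VX)'|=N|m_tm_t'-\tilde m_t\tilde m_t'|\le Na/\omega$. Hence $\omega^{p+1}|D|\le C_{N,p}\,a\omega$, and the right side has integral $\pi C_{N,p}$. For each $z$, the process $|X|^p-\int_0^tD\,ds$ is bounded on bounded time intervals, and so is a true martingale. By Fubini's theorem, its integral against $\omega^{p+1}$ is also a martingale. Now (12) proves the lemma. ∎

By the lemma, $\mathcal E_t+p^p(T-t)$ is a nonnegative supermartingale on $[0,T]$ that starts at $p^pT$. The maximal inequality gives
$$\mathbb P\Big(\sup_{t\le T}\mathcal E_t\ge(ep)^pT\Big)\le e^{-p}. \tag{13}$$

Given $z$, let $\rho=\hat\eta/2$. On the disc of radius $\rho$ about $z$, we have $\omega\ge\tanh(\rho/2)\ge\rho/3$. Since $|X|^p$ is subharmonic,
$$\mathcal E_t\ge\pi\rho^2(\rho/3)^{p+1}|X(z)|^p\ge\rho^3\big(\rho|X(z)|/3\big)^p .$$
As $6e<17$, it follows that (4) holds for every $z$ at any time $t$ with $\mathcal E_t\le(ep)^pT$. Together with (13), this proves Theorem 1. ∎

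## 4. Proof of Theorem 2

The edge moves at speed $\dot\Theta_t$, and the limiting velocity field is $-\operatorname{Re}\tilde m_t$. The first lemma shows that the edge is faster than the field at points of the gap. It is the only information about the edge and the cusp that we need.

**Lemma 4.** *Let $0<t<4$ and $z=E+i\eta$, with $\eta>0$ and $\Theta_t<E\le\pi$. Put $h=E-\Theta_t$ and $u=\dot\Theta_t+\operatorname{Re}\tilde m_t(z)$. Then*
$$u\ge\frac h{4-t},\qquad \operatorname{Im}\tilde m_t(z)\le\frac{\eta}{h}\,u,\qquad u^2\ge\frac{h}{8\sqrt{4-t}} .$$

*Proof.* Write $x+iy=z+t\tilde m_t(z)$, so that $y>0$. Let $R=R(x,y)$ and $s=4\sin^2\frac x2\le4$. By (2) and (6),
$$\tilde m_t(z)=\frac{-\sin x+i\sinh y}R,\qquad E=x+\frac tR\sin x,\qquad \eta=y-\frac tR\sinh y .$$
Since $\eta>0$, we have $t/R<1$. For fixed $\alpha\in(0,1)$, the map $\xi\mapsto\xi+\alpha\sin\xi$ is increasing and fixes $0$ and $\pi$. Hence $x\in(0,\pi]$, and the formula for $\Theta$ gives
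$$\Theta_s=x+\sin x,\qquad \dot\Theta_s=\frac{\sin x}s .$$
In particular $\Theta_t<E\le\Theta_s$, so $s>t$.

From $R\ge s$ we get $u\ge\dot\Theta_t-\dot\Theta_s>0$ and $E\le x+t\dot\Theta_s=\Theta_s-(s-t)\dot\Theta_s$. By concavity, $\Theta_s\le\Theta_t+(s-t)\dot\Theta_t$. Therefore
$$h\le(s-t)\,u. \tag{14}$$
The three claims follow from (14) and three upper bounds on $s-t$.

- First, $s-t\le4-t$.
- Second, let $v=\operatorname{Im}\tilde m_t(z)$. Since $R\ge s\cosh^2\frac y2$, we have $sv\le2\tanh\frac y2\le y$. Thus $(s-t)v\le y-tv=\eta$.
- Third, $s-t=st\,(\dot\Theta_t^2-\dot\Theta_s^2)\le2st\,\dot\Theta_t\,u=s\sqrt{t(4-t)}\,u\le8\sqrt{4-t}\,u$. ∎

The second lemma bounds the drift of an exponential sum on scale $\eta$ by $m_t$ at height $\eta$.

**Lemma 5.** *Let $\eta>0$ and suppose that all $\theta_j$ lie in $(-\pi,\pi)$. For $g(\theta)=e^{\theta/\eta}$, the drift expression in (8) is at most*
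$$\frac1\eta\sum_jg(\theta_j)\,\big(-\operatorname{Re}m_t+\tfrac12\operatorname{Im}m_t\big)(\theta_j+i\eta).$$

*Proof.* With $x=\theta_j-\theta_k$, the drift is $\frac1{2N}\sum_{j,k}(g'(\theta_j)-g'(\theta_k))\cdot\frac12\cot\frac x2$. Split the kernel as
$$\tfrac12\cot\tfrac x2=\frac{\sin x}{R(x,\eta)}+\frac{4\sinh^2(\eta/2)}{R(x,\eta)}\cdot\tfrac12\cot\tfrac x2 .$$
By antisymmetry and (6), the first part contributes exactly $-\sum_jg'(\theta_j)\operatorname{Re}m_t(\theta_j+i\eta)$.

For the second part, note that $\frac x2\cot\frac x2\le1$ for $|x|<2\pi$, and that $g''$ is positive and convex. Hence
$$\big(g'(\theta_j)-g'(\theta_k)\big)\,\tfrac12\cot\tfrac x2\le\frac{g'(\theta_j)-g'(\theta_k)}{x}\le\frac{g''(\theta_j)+g''(\theta_k)}2 .$$
Also $4\sinh^2(\eta/2)\le\eta\sinh\eta$. By symmetry and (6), the second part contributes at most $\frac\eta2\sum_jg''(\theta_j)\operatorname{Im}m_t(\theta_j+i\eta)$. Finally, $g'=g/\eta$ and $g''=g/\eta^2$. ∎

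*Proof of Theorem 2.* For $0\le t\le T_*:=4-L^2N^{-1/2}$, define
$$\kappa_t=L^2N^{-2/3}(4-t)^{1/6},\qquad \eta_t=\frac{\kappa_t}L,\qquad h_j=\theta_j(t)-\Theta_t,\qquad F_t=\sum_je^{h_j/\eta_t}.$$
For large $N$, we have $N^{-3/4}\le\eta_t\le1$ and $\kappa_t\le L^{-2/3}(4-t)^{3/2}$. By (3), it follows that $\Theta_t+2\kappa_t<\pi$ on $[0,T_*]$.

Take $p=L$ and $T=4$ in Section 3, and let
$$\tau=T_*\wedge\inf\big\{t:\ \max_j|\theta_j(t)|\ge\Theta_t+2\kappa_t\ \text{ or }\ \mathcal E_t\ge4(eL)^L\big\}.$$
Note that $\max_j|\theta_j(t)|=2\arcsin(\|U_t-I\|/2)$ is continuous in $t$. For $t\le\tau$, the bound (4) holds. Since $(32/\eta_t^3)^{1/L}\le N^{3/L}\le e$, it gives
$$|m_t-\tilde m_t|(E+i\eta_t)\le\frac{47L}{N\eta_t}\qquad\text{for all }E. \tag{15}$$

Up to time $\tau$, the angles stay in a deterministic compact subinterval of $(-\pi,\pi)$. We may therefore apply (8) to $e^{\theta/\eta_t}$, cut off smoothly near $\pm\pi$. The remaining factor $e^{-\Theta_t/\eta_t}$ is absolutely continuous in $t$, and $\dot\eta_t/\eta_t=-\frac1{6(4-t)}$. By Lemma 5, the drift of $F_t$ for $0<t<\tau$ is at most
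$$\frac1{\eta_t}\sum_je^{h_j/\eta_t}B_j,\qquad B_j=-\dot\Theta_t+\frac{h_j}{6(4-t)}+\big(-\operatorname{Re}m_t+\tfrac12\operatorname{Im}m_t\big)(\theta_j+i\eta_t).$$

*Terms with $h_j\ge\kappa_t$.* Apply Lemma 4 at $z=\theta_j+i\eta_t$. Its third inequality gives
$$N\eta_t\,u\ge\frac{N\kappa_t^{3/2}}{\sqrt8\,L\,(4-t)^{1/4}}=\frac{L^2}{\sqrt8}.$$
By (15), replacing $m_t$ with $\tilde m_t$ therefore changes $B_j$ by at most $200u/L$. The first two inequalities of Lemma 4 now give, for large $N$,
$$B_j\le-u+\frac u6+\frac u{2L}+\frac{200u}L\le0 .$$

*Terms with $h_j<\kappa_t$.* Here $e^{h_j/\eta_t}\le e^L$. By (7), $B_j\le1+2|m_t(\theta_j+i\eta_t)|\le4/\eta_t$.

So the drift of $F_t$ before $\tau$ is at most $4Ne^L/\eta_t^2\le N^3e^L$. The stopped martingale part has bounded quadratic variation, and $F_0=N$. Hence
$$\mathbb E F_\tau\le N+4N^3e^L\le5N^3e^L .$$
If some $\theta_j(\tau)$ equals $\Theta_\tau+2\kappa_\tau$, then $F_\tau\ge e^{2L}$. By Markov's inequality, this event has probability at most $5N^3e^{-L}$.

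Entrywise conjugation $U\mapsto\bar U$ reflects the angles, and it preserves $\tau$ and the law of the process. So the same bound holds for the event that some $\theta_j(\tau)$ equals $-\Theta_\tau-2\kappa_\tau$. By (13), the process $\mathcal E_t$ reaches $4(eL)^L$ on $[0,4]$ with probability at most $e^{-L}$.

Outside these three events, $\max_j|\theta_j(t)|<\Theta_t+2\kappa_t$ on all of $[0,T_*]$. Their total probability is at most $11N^3e^{-L}$. ∎

## 5. Counting eigenvalues

A standard smoothing argument gives the following statement, which contains [2, Corollary 1.3].

**Corollary 6.** *For $A\ge1$ and $N\ge2$, with probability at least $1-N^{-A}$, for all $0<t\le N^A$ and all arcs $I$,*
$$N\,|\mu_t(I)-\nu_t(I)|\le C_A\log^2N+N^{-A}t^{-1/2}.$$

*Proof.* By (6), the measures $\mu_t*P_\eta$ and $\nu_t*P_\eta$ have densities $\frac1\pi\operatorname{Im}m_t(\cdot+i\eta)$ and $\frac1\pi\operatorname{Im}\tilde m_t(\cdot+i\eta)$. Here $P_\eta(x)=\sinh\eta/(\pi R(x,\eta))$ is the Poisson kernel.

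Let $v=\operatorname{Im}\tilde m_t(z)$. The point $z+t\tilde m_t(z)$ has imaginary part at least $tv$, so (2) and (7) give $v\le\frac12+\frac1{tv}$. Thus $v\le\frac12+t^{-1/2}$. Letting $\eta\to0$ shows that $\nu_t$ has a density bounded by $\frac1\pi(\frac12+t^{-1/2})$.

Now work on the event (5), with $A+3$ in place of $A$. Put $\ell=N^{-A-2}$ and $\eta=\ell/N$. For an arc $J$, use Cauchy's theorem to move the integral of $m_t-\tilde m_t$ over $J+i\eta$ to the other three sides of the rectangle $J\times[\eta,1]$. This gives
$$N\big|(\mu_t*P_\eta)(J)-(\nu_t*P_\eta)(J)\big|\le C_A\log^2N .$$

Let $I^\ell$ be the $\ell$-neighbourhood of $I$. The mass of $P_\eta$ outside $[-\ell,\ell]$ is $O(\eta/\ell)=O(1/N)$. Hence
$$N\mu_t(I)\le N(\mu_t*P_\eta)(I^\ell)+C\le N\nu_t(I^{2\ell})+C_A\log^2N .$$
The density bound gives $N\nu_t(I^{2\ell}\setminus I)\le N^{-A}(1+t^{-1/2})$, which proves the upper bound on $\mu_t(I)$. The lower bound follows by applying the upper bound to the complementary arc. ∎
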